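\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{corollary}{\textbf{Corollary}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mk}{\leftrightarrow}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Side-information Scalable Source Coding\\ by Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The side-information scalable (SI-scalable) source coding problem of Tian and Diggavi is revisited. A decoder with good side information must reconstruct from a prefix of a bitstream, and a decoder with poor side information from all of it. We give a short, self-contained proof of their achievable region for general discrete memoryless sources. Each codeword is selected by rejection sampling, and its index is sent least significant bit first. The analysis needs only the mean of a geometric random variable, the union bound and the weak law of large numbers. The same scheme, together with a maximum entropy bound, also gives their complete rate region for the quadratic Gaussian source, with any number of jointly Gaussian side informations in any order.
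\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose one bitstream describing a source $X$ is sent to two users, whose side informations $Y_1$ and $Y_2$ are hidden from the sender. The first user is better informed, in that $X\mk Y_1\mk Y_2$ is a Markov string, and wants to stop listening early. The second user listens to the end and wants to profit from the early bits as well, although they were compressed against side information that this user lacks. A common part of the description must therefore be decodable at two different rates.

This problem was formulated by Tian and Diggavi \cite{TD}. It extends the single-decoder problem of Wyner and Ziv \cite{WZ}, adds a scalability requirement to the problem of Heegard and Berger \cite{HB}, and reverses the order of side informations treated by Steinberg and Merhav \cite{SM}. The central coding theorem of \cite{TD} is an inner bound with three auxiliary random variables. It supplies the direct part of the results there on lossless reconstruction, deterministic distortion measures and perfect scalability. Its proof uses strong typicality, covering and packing estimates, the Markov lemma and nested random binning, and goes through twelve error events. The bound was later extended to arbitrary side informations \cite{TCG,TOW}, and recovered by a scheme based on binning alone \cite{AMTR}.

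Several general methods now shorten proofs of this kind. Among them are the likelihood encoder, which rests on the soft-covering lemma \cite{SCP}, and the stochastic coders of \cite{YAG}. The shortest route known to us would use the Poisson matching lemma of Li and Anantharam \cite{LA} (see also \cite{LL}). There each codeword carries an arrival time and a random bin label, the encoder and the decoder each minimize a reweighted arrival time, and one analyzes the point process conditioned on the encoder's winner.

In this work, we show that both the labels and the minimization can be dropped. The encoder stops at the first accepted entry of an i.i.d.\ list, and the message is the position of that entry modulo a power of two. The selected codeword has exactly the desired distribution, so there is no covering step and no Markov lemma. Residue classes modulo powers of two are already nested, so there is no binning to construct. Only entries preceding the selected one can confuse the decoder, and they are counted by the mean of a geometric random variable. We give up the sharper finite-blocklength bounds of \cite{LA}, which do not affect the rate region.

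With this we prove the inner bound \cite[Theorem 1]{TD} and the multistage Gaussian rate region \cite[Theorem 8]{TD} in full, without assuming any coding theorem. The outer bounds of \cite{TD} for discrete sources are not revisited.

The closest earlier argument is the sampling protocol of Braverman and Rao \cite{BR}. From it we take the use of rejection sampling \cite{vN} on a shared list, with the decoder testing against a multiple of its own distribution. Their protocol is interactive and transmits random hash values. Phan and Khisti \cite{PK} apply a variant of rejection sampling to Wyner-Ziv coding, also with random hashes. Forming bins from codeword indices is standard \cite[Ch.~11]{EK}, and incremental binning is known from the lossless problem \cite{FS,Draper}. Our contribution is the combination in Lemma~\ref{lem:sample} and the proofs that follow from it. In the Gaussian case, the choice of test channels, the picture of rate as covered area and the use of maximum entropy are from \cite{TD}. We write down the density of that area, which reduces both directions to slicing one planar set.

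Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:inner} contains the entire proof of the inner bound. The Gaussian source is treated in Section~\ref{sec:Gaussian}, and Section~\ref{sec:conc} concludes.

\section{Notation and Preliminaries}
\label{sec:prelim}

Logarithms are to base two. The blocks $(X^n,Y_1^n,\ldots,Y_N^n)$ consist of $n$ independent copies of $(X,Y_1,\ldots,Y_N)$. Decoder $k$ has a distortion measure $d_k:\mathcal{X}\times\hat{\mathcal{X}}_k\to[0,\infty)$, extended to blocks by averaging. In Section~\ref{sec:inner}, $N=2$ and the source and reconstruction alphabets are finite.

\begin{definition}
An $N$-stage code consists of deterministic encoders $\phi_k:\mathcal{X}^n\to\{1,\ldots,M_k\}$ and deterministic decoders $\psi_k$, $k=1,\ldots,N$, with outputs
\[
\hat{X}_k^n=\psi_k(\phi_1(X^n),\ldots,\phi_k(X^n),Y_k^n).
\]
\end{definition}

\begin{definition}
A non-negative vector $(R_1,\ldots,R_N)$ belongs to the rate region $\mathcal{R}(D_1,\ldots,D_N)$ if, for every $\epsilon>0$ and all large $n$, some code satisfies $\log M_k\le n(R_k+\epsilon)$ and $\Expt d_k(X^n,\hat{X}_k^n)\le D_k+\epsilon$ for all $k$.
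\end{definition}

To prove achievability it is enough to produce one bitstream of which decoder $k$ reads at most the first
\begin{equation}
\label{eq:cut}
c_k=\lfloor n(R_1+\cdots+R_k+\epsilon)\rfloor
\end{equation}
bits. Indeed, padding the stream with zeros and cutting it at $c_1,\ldots,c_N$ gives messages of lengths $c_1\le n(R_1+\epsilon)$ and $c_k-c_{k-1}\le nR_k+1$.

Given a slack $\delta>0$, we write
\[
\ell(r)=\lceil n(r+\delta)\rceil .
\]
The $\ell$ \emph{lowest bits} of an integer $J$ are the $\ell$ binary digits of $J \bmod 2^{\ell}$. Distributions conditioned on null events are chosen arbitrarily, and a search that finds nothing returns a default value.

\section{The Inner Bound}
\label{sec:inner}

The following example from \cite{BR} conveys the idea. The encoder wants to send a uniform element of a set of size $\alpha$, and the decoder knows only a superset of size $\beta$. The encoder takes the first entry of a shared random list that falls in its set. About $\beta/\alpha$ entries up to that point fall in the decoder's set, so a little more than $\log(\beta/\alpha)$ bits should single out the right one. We take these bits from the position of the entry. A decoder with a larger superset just reads more of them.

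\subsection{A sampling lemma}

Let $p$ and $q$ be probability densities with respect to a probability measure $\lambda$, with $p\le m$ for some $m>1$. A \emph{list} is an i.i.d.\ sequence $(C_i,T_i)_{i\ge1}$, where $C_i\sim\lambda$ and $T_i$ is independent of $C_i$ and uniform on $[0,m]$. For $\gamma>0$ and an integer $\ell\ge0$, define
\begin{align}
J&=\min\{i:\ T_i\le p(C_i)\},\label{eq:enc}\\
\hat{J}&=\min\{i:\ T_i\le \gamma q(C_i),\ \ i\equiv J \ (\mathrm{mod}\ 2^{\ell})\}.\label{eq:dec}
\end{align}
The encoding rule (\ref{eq:enc}) does not involve $q$, $\gamma$ or $\ell$. The decoding rule (\ref{eq:dec}) needs from the encoder only the $\ell$ lowest bits of $J$.

\begin{lemma}
\label{lem:sample}
The codeword $C_J$ has density $p$, and
\[
\Pr[\hat{J}\ne J]\le \Pr[p(C_J)>\gamma q(C_J)]+\gamma 2^{-\ell}.
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{lem:sample}:}
For every measurable set $S$,
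\[
\Pr[C_i\in S,\ T_i\le p(C_i)]=\frac1m\int_S p\,d\lambda .
\]
Hence $J$ is geometric with mean $m$, and $C_J$ has density $p$.

If $p(C_J)\le\gamma q(C_J)$, then entry $J$ passes the decoder's test $T_i\le\gamma q(C_i)$. An error then requires an earlier entry in the same residue class to pass it too, and there are at most $(J-1)2^{-\ell}$ such entries. Unconditionally, an entry passes with probability at most $\gamma/m$. Given $J$, an earlier entry is conditioned only on its own rejection by the encoder, an event of probability $1-1/m$. It therefore passes with probability at most $\gamma/(m-1)$. By the union bound, these entries contribute at most
\[
\Expt[J-1]\,2^{-\ell}\,\frac{\gamma}{m-1}=\gamma2^{-\ell}
\]
to the error probability. \done

\medskip
For memoryless blocks the lemma takes the following form.

\begin{lemma}
\label{lem:block}
Let $U\mk A\mk B$ be a Markov string of finite-valued random variables. Let $(A^n,B^n)$ be i.i.d.\ copies of $(A,B)$, and let $\delta>0$. From $A^n$ and an independent list, by a rule depending only on $P_{U|A}$, the encoder can select an index $J$ and a codeword $U^n$ such that:
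\begin{enumerate}
\item $(A^n,B^n,U^n)$ is exactly i.i.d.\ with distribution $P_{ABU}$;
\item with probability tending to one, $U^n$ is recovered from $B^n$, the list, and the $\ell(I(A;U|B))$ lowest bits of $J$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof of Lemma \ref{lem:block}:}
Put $r=I(A;U|B)$. Take $\lambda$ uniform on $\mathcal{U}^n$, $m=2|\mathcal{U}|^n$, $\gamma=2^{n(r+\delta/2)}$ and $\ell=\ell(r)$. Given $(A^n,B^n)$, apply Lemma~\ref{lem:sample} with $p$ and $q$ the densities of $P^n_{U|A}(\cdot|A^n)$ and $P^n_{U|B}(\cdot|B^n)$, and set $U^n=C_J$. This gives 1), and bounds the error probability by
\[
\Pr\left[\frac1n\sum_{i=1}^n\log\frac{P_{U|A}(U_i|A_i)}{P_{U|B}(U_i|B_i)}>r+\frac{\delta}{2}\right]+2^{-n\delta/2}.
\]
The summands are i.i.d.\ with mean $H(U|B)-H(U|A)=r$, so the bound tends to zero. \done

\subsection{The achievable region}

Let $\mathcal{R}_{in}(D_1,D_2)$ consist of the non-negative pairs $(R_1,R_2)$ for which some finite-valued $(V,W_1,W_2)$ meets the following requirements.
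\begin{enumerate}
\item The Markov string $(V,W_1,W_2)\mk X\mk Y_1\mk Y_2$ holds.
\item For $j=1,2$, some function $f_j$ satisfies $\Expt d_j(X,f_j(W_j,Y_j))\le D_j$.
\item The rates obey
\begin{equation}
\label{eq:rates}
R_1\ge I(X;V,W_1|Y_1),\qquad R_1+R_2\ge I(X;V,W_2|Y_2)+I(X;W_1|Y_1,V).
\end{equation}
\end{enumerate}
The definition in \cite{TD} also imposes cardinality bounds and the string $W_1\mk(X,V)\mk W_2$. Omitting them can only enlarge the region.

\begin{theorem}[{\cite[Theorem 1]{TD}}]
\label{thm:inner}
Every discrete memoryless source with $X\mk Y_1\mk Y_2$ satisfies
\[
\mathcal{R}(D_1,D_2)\supseteq\mathcal{R}_{in}(D_1,D_2).
\]
\end{theorem}

The scheme selects one index for each of $V$, $W_1$ and $W_2$. Both decoders read the index of $V$, the second to more binary places than the first.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:inner}:}
Fix $\epsilon>0$, let $\delta=\epsilon/4$, and put
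\[
a_j=I(X;V|Y_j),\qquad b_j=I(X;W_j|Y_j,V),\qquad j=1,2.
\]
Then (\ref{eq:rates}) reads $R_1\ge a_1+b_1$ and $R_1+R_2\ge a_2+b_1+b_2$. Since $a_j=I(X;V)-I(Y_j;V)$, data processing gives $a_1\le a_2$.

\emph{Encoding:} Draw three independent lists. Use Lemma~\ref{lem:block} with $(A,U)=(X,V)$ to select $J_0$ and $V^n$. Then, for $j=1,2$, use it with $(A,U)=((X,V),W_j)$ to select $J_j$ and $W_j^n$. By part 1) of the lemma, applied with $B=Y_j$ and then with $B=(Y_j,V)$, the block $(X^n,Y_j^n,V^n,W_j^n)$ is i.i.d.\ with the prescribed distribution. Send, in this order,
\begin{enumerate}
\item the $\ell(a_1)$ lowest bits of $J_0$ and the $\ell(b_1)$ lowest bits of $J_1$;
\item the next $\ell(a_2)-\ell(a_1)$ bits of $J_0$ and the $\ell(b_2)$ lowest bits of $J_2$.
\end{enumerate}
The first part has at most $n(R_1+2\delta)+2$ bits, and the whole stream at most $n(R_1+R_2+3\delta)+3$. For large $n$ these lengths are within (\ref{eq:cut}).

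\emph{Decoding:} Decoder $j$ holds the $\ell(a_j)$ lowest bits of $J_0$ and the $\ell(b_j)$ lowest bits of $J_j$. It decodes $V^n$ using $B=Y_j$, then decodes $W_j^n$ using $B=(Y_j,V)$, and applies $f_j$ letter by letter. If its first step is correct, its second step is run with the true $V^n$. So by part 2) of Lemma~\ref{lem:block} and the union bound, all codewords are decoded correctly with probability tending to one.

\emph{Distortion:} Let $\eta_n$ be the probability that $d_j(X^n,\hat{X}_j^n)>D_j+\epsilon/2$ for some $j$. By correct decoding and the law of large numbers, $\eta_n\to0$. Fix a realization of the lists for which the conditional probability of this event is at most $\eta_n$. The code is now deterministic, and for large $n$
\[
\Expt d_j(X^n,\hat{X}_j^n)\le D_j+\epsilon/2+\eta_n\max d_j\le D_j+\epsilon
\]
for both $j=1$ and $j=2$. \done

\medskip
Degradedness served only to give $a_1\le a_2$, so we have also proved \cite[Corollary 1]{TD}.

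\begin{corollary}
Theorem~\ref{thm:inner} holds for arbitrary $(X,Y_1,Y_2)$ if the first requirement is replaced by $(V,W_1,W_2)\mk X\mk(Y_1,Y_2)$ and $I(V;Y_1)\ge I(V;Y_2)$.
\end{corollary}

\section{The Quadratic Gaussian Source with Multiple Side Informations}
\label{sec:Gaussian}

Now let $(X,Y_1,\ldots,Y_N)$ be zero-mean and jointly Gaussian, with $\Var(X)=\sigma_x^2>0$, squared error distortion, and $D_k>0$. The \emph{precision} of a jointly Gaussian observation $S$ is $1/\Var(X|S)$. Recall that precisions add: adjoining $X+Z$ to $S$, where $Z$ is independent Gaussian noise of variance $1/t$, raises the precision by $t$. Define
\[
s_k=\frac{1}{\Var(X|Y_k)},\qquad t_k=\max\Big\{\frac1{D_k}-s_k,\,0\Big\},\qquad Q_k=[s_k,\infty)\times(0,t_k].
\]
Thus $s_k$ is the precision that decoder $k$ has, and $t_k$ is the precision that it lacks. Neither sequence is assumed to be monotonic. If $Y_k$ determines $X$, we set $t_k=0$ and $Q_k=\emptyset$.

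Give the positive quadrant the measure
\[
d\mu=\frac{\log e}{2}\,\frac{ds\,dt}{(s+t)^2}.
\]
Direct integration shows that
\begin{equation}
\label{eq:rect}
\mu\big([s,s')\times(t,t']\big)=\frac12\log\frac{s+t'}{s+t}-\frac12\log\frac{s'+t'}{s'+t},
\end{equation}
where the last term vanishes for $s'=\infty$. The total rate of the first $K$ stages will turn out to be the measure of the staircase
\[
\Omega_K=Q_1\cup\cdots\cup Q_K .
\]
The converse cuts $\Omega_K$ into vertical strips, and the code cuts it into horizontal ones.

\subsection{A lower bound on $R_{HB}(D_1,\ldots,D_K)$}

Let $R_{HB}(D_1,\ldots,D_K)$ be the Heegard-Berger rate distortion function \cite{HB}. It is the least rate of a single message with which decoders $1,\ldots,K$ can all meet their constraints, up to an arbitrary $\epsilon>0$.

\begin{theorem}
\label{thm:conv}
For each $K$, $R_{HB}(D_1,\ldots,D_K)\ge\mu(\Omega_K)$.
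\end{theorem}

\noindent\emph{Proof of Theorem \ref{thm:conv}:}
Since $\mu(\Omega_K)$ is continuous in the distortions, it suffices to show that $H(\Phi)\ge n\mu(\Omega_K)$ for every message $\Phi=\phi(X^n)$ that meets the constraints with $\epsilon=0$. Assume $\Omega_K\neq\emptyset$. Discard, one at a time, any decoder whose rectangle lies inside that of another remaining decoder. After relabeling, the $r$ survivors satisfy $s_1<\cdots<s_r$ and $0<t_1<\cdots<t_r$, and $D_j=1/(s_j+t_j)$.

Choose any finite $s_{r+1}>s_r$. For $j\le r$ let $G_j=X+Z_j$, where the $Z_j$ are new independent Gaussian noises of variances $v_j=1/(s_{j+1}-s_j)$. Then $S_j=(Y_1,G_1,\ldots,G_{j-1})$ has precision $s_j$, so the pairs $(X,\Expt[X|S_j])$ and $(X,\Expt[X|Y_j])$ have the same distribution. Moreover, $\Expt[X|Y_j]$ is a sufficient statistic of $Y_j$ for $X$, and $\Phi$ is a function of $X^n$. Hence $X^n$ can be estimated from $(\Phi,S_j^n)$ with distortion at most $D_j$.

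The same estimate predicts $G_j^n$ with distortion at most $D_j+v_j$, because $Z_j^n$ is independent of $(X^n,S_j^n)$. The Gaussian maximum entropy bound now gives
\begin{align*}
H(\Phi)&\ge I(\Phi;G_1^n,\ldots,G_r^n|Y_1^n)
=\sum_{j=1}^r\big[h(G_j^n|S_j^n)-h(G_j^n|S_j^n,\Phi)\big]\\
&\ge\frac n2\sum_{j=1}^r\log\frac{1/s_j+v_j}{D_j+v_j}
=\frac n2\sum_{j=1}^r\log\frac{(s_j+t_j)\,s_{j+1}}{s_j\,(s_{j+1}+t_j)}
=n\sum_{j=1}^r\mu\big([s_j,s_{j+1})\times(0,t_j]\big).
\end{align*}
These strips are disjoint, and their union increases to $\Omega_K$ as $s_{r+1}\to\infty$. \done

\subsection{Scalable coding in an arbitrary order}

\begin{theorem}[{\cite[Theorem 8]{TD}}]
\label{thm:gauss}
The region $\mathcal{R}(D_1,\ldots,D_N)$ consists of the non-negative rate vectors satisfying
\[
\sum_{k=1}^K R_k\ge R_{HB}(D_1,\ldots,D_K),\qquad K=1,\ldots,N.
\]
It is achieved by Gaussian codebooks with nested bins, and $R_{HB}(D_1,\ldots,D_K)=\mu(\Omega_K)$.
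\end{theorem}

\noindent\emph{Proof of Theorem \ref{thm:gauss}:}
The inequalities are necessary, since the first $K$ messages together serve decoders $1,\ldots,K$. By Theorem~\ref{thm:conv} and (\ref{eq:cut}), all the other claims follow from one bitstream in which, for every $K$, these decoders read at most the first $n(\mu(\Omega_K)+\epsilon)$ bits.

Let $0=\tau_0<\tau_1<\cdots<\tau_L$ be the distinct values among $0,t_1,\ldots,t_N$. Layer $l$ is $U_l=X+Z'_l$, where the $Z'_l$ are new independent Gaussian noises of variances $w_l=1/(\tau_l-\tau_{l-1})$. Decoder $k$ decodes, in increasing order, the layers with $\tau_l\le t_k$. They bring its precision to $s_k+t_k\ge1/D_k$, as required. When it reaches layer $l$ it knows $B_{kl}=(Y_k,U_1,\ldots,U_{l-1})$, and by (\ref{eq:rect})
\[
r_{kl}:=I(X;U_l|B_{kl})=\frac12\log\frac{s_k+\tau_l}{s_k+\tau_{l-1}}=\mu(Q_k\cap \Sigma_l),
\qquad \Sigma_l=(0,\infty)\times(\tau_{l-1},\tau_l].
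\]
For the layers that it does not use, $Q_k\cap\Sigma_l$ is empty.

The encoder selects an index $J_l$ for each layer by (\ref{eq:enc}). At stage $k$, for every layer used by decoder $k$, it appends those of the $\ell(r_{kl})$ lowest bits of $J_l$ that have not yet been sent. As in Section~\ref{sec:inner}, these bits suffice for decoding; the Appendix gives the details for real alphabets.

For fixed $l$, the sets $Q_k\cap\Sigma_l$ are ordered by inclusion. The length of the stream after stage $K$ is therefore at most
\[
\sum_{l=1}^L\ell\Big(\max_{k\le K}\mu(Q_k\cap\Sigma_l)\Big)
=\sum_{l=1}^L\ell\big(\mu(\Omega_K\cap\Sigma_l)\big)
\le n\big(\mu(\Omega_K)+L\delta\big)+L .
\]
It remains to take $\delta=\epsilon/(L+1)$ and $n$ large. \done

\section{Conclusion}
\label{sec:conc}

We proved the SI-scalable inner bound and the direct part of the multistage Gaussian theorem from one elementary lemma. The index found by rejection sampling, read from its lowest bit upward, is a progressive description of the selected codeword that does not depend on the decoder's side information. A scalable code is then only a schedule for sending these bits. For the Gaussian source, sending each bit at the first stage that needs it is optimal in every order of the decoders.

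\appendices
\section{Decoding and Distortion in Theorem \ref{thm:gauss}}

For the Gaussian source neither the densities nor the distortion are bounded. Both points are handled by the ball $\mathcal{B}=\{x^n:\|x^n\|^2\le n(\sigma_x^2+1)\}$, which contains $X^n$ with probability tending to one.

\emph{Codebook generation:} Let $\lambda_l$ be the Gaussian distribution of $U_l^n$. With respect to $\lambda_l$, the density of $U_l^n$ given $X^n=x^n$ is
\[
p_l(u^n|x^n)=\Big(1+\frac{\sigma_x^2}{w_l}\Big)^{n/2}
\exp\Big(\frac{\|u^n\|^2}{2(\sigma_x^2+w_l)}-\frac{\|u^n-x^n\|^2}{2w_l}\Big).
\]
The maximum of the exponent over $u^n$ is $\|x^n\|^2/(2\sigma_x^2)$. So for each $n$, one constant $m>1$ bounds all these densities for $x^n\in\mathcal{B}$. Draw an independent list for each layer, using $\lambda_l$ and $m$.

\emph{Encoding:} If $X^n\notin\mathcal{B}$, send zeros. Otherwise select $J_l$ by (\ref{eq:enc}) with $p=p_l(\cdot|X^n)$. Given the source and side information blocks, the selected codewords are then independent, and by Lemma~\ref{lem:sample} they have the prescribed conditional distributions. Thus, restricted to the event $\{X^n\in\mathcal{B}\}$, the joint distribution of these blocks and the selected codewords coincides with the i.i.d.\ one.

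\emph{Probability of error:} Suppose decoder $k$ uses layer $l$. Condition on a value of $X^n$ in $\mathcal{B}$ and on the true $B_{kl}^n$, which are jointly independent of list $l$. Apply Lemma~\ref{lem:sample} with $q$ the density of $U_l^n$ given $B_{kl}^n$ under the i.i.d.\ distribution, $\gamma=2^{n(r_{kl}+\delta/2)}$ and $\ell=\ell(r_{kl})$. Under that distribution, $\log(p/q)$ evaluated at $U_l^n$ is a sum of $n$ i.i.d.\ integrable terms with mean
\[
h(U_l|B_{kl})-h(U_l|X)=r_{kl}.
\]
The probability that $X^n\in\mathcal{B}$ and this step fails therefore tends to zero. By a union bound over the at most $NL$ steps, with probability tending to one $X^n\in\mathcal{B}$ and every decoder recovers all its layers.

\emph{Distortion:} Decoder $k$ applies the linear minimum mean squared error estimator letter by letter, and projects the resulting block onto $\mathcal{B}$. Since $\mathcal{B}$ is convex, the projection does not increase the error when $X^n\in\mathcal{B}$. Let $\Delta_k$ be the block distortion, and let $F$ be the event that $\Delta_k>D_k+\epsilon/2$ for some $k$. By correct decoding and the law of large numbers, $\eta_n=\Pr[F]\to0$. Fix lists for which the conditional probability of $F$ is at most $\eta_n$. Whatever the lists,
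\[
\Delta_k\le 2\|X^n\|^2/n+2(\sigma_x^2+1),
\]
so $\Expt\Delta_k^2\le c$ for a constant $c$ depending only on $\sigma_x^2$. By the Cauchy-Schwarz inequality, the resulting deterministic code satisfies $\Expt\Delta_k\le D_k+\epsilon/2+\sqrt{c\,\eta_n}\le D_k+\epsilon$ for all $k$ and all large $n$. \done

\end{document}
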